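\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Db}{D^b_{\mathrm{coh}}}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\newcommand{\Dgr}{D^b_{\mathrm{gr}}}
\newcommand{\Dgrqc}{D_{\mathrm{gr}}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\RG}{\mathrm{R}\Gamma}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
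\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Corollary \ref{lefschetz}}
\newtheorem*{thmC}{Theorem \ref{criterion}}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\swapnumbers
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{step}{Step}

\begin{document}

\title{Fourier duality for semiorthogonal decompositions on total spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0 \to U \to V \otimes \OO \to Q \to 0$ be an exact sequence of vector bundles on a smooth projective variety. We construct a bijection between all semiorthogonal decompositions of $\Db(\Tot(U))$ and all semiorthogonal decompositions of $\Db(\Tot(Q^\vee))$. It turns pushforwards from the zero section into pullbacks. When $U$ is a line bundle, it matches categorical resolutions of a cone with homological projective duals, and it does not require a Lefschetz decomposition. We deduce that a decomposition of the universal zero locus over any generating space of sections extends uniquely to the space of all sections. We also determine when the structure sheaf of the zero section is exceptional, and use this to construct exceptional objects on projective varieties.
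\end{abstract}

\maketitle

\section{Introduction}

Many semiorthogonal decompositions in algebraic geometry have a local model on the total space of a vector bundle. For Orlov's blow-up formula \cite{Orl93} the bundle is $\OO(-1)$ on a projective space. Pirozhkov \cite{Pir} treated the tautological subbundle on a Grassmannian. His formula is now a case of the Quot formula of Jiang and Toda \cite{Tod23, Jia23}, whose local models are direct sums of tautological bundles. Kuznetsov's categorical resolutions of cones \cite{Kuz08} live on total spaces of negative line bundles.

In all of these cases the bundle $U$ is a subbundle of a trivial bundle $V \otimes \OO$ on a smooth projective variety $S$. Write $Q$ for the quotient. There are then two total spaces, each proper over an affine space:
\[
X = \Tot(U) \longrightarrow \A(V), \qquad X^\natural = \Tot(Q^\vee) \longrightarrow \A(V^\vee).
\]
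They usually have different dimensions and very different geometry. The first is often a resolution of a cone, while the second is the family of zero loci of the sections of $U^\vee$. On a Grassmannian, Pirozhkov observed that two objects have semiorthogonal pullbacks to $X$ exactly when they have semiorthogonal pushforwards to $X^\natural$ \cite[Lem.~3.4]{Pir}.

We show that this observation is part of a duality which holds for every $S$, every $U$, and every semiorthogonal decomposition. Nothing is assumed about the components: they need not come from the base, and they may be phantoms.

\begin{thmA}
There is a canonical bijection
\[
\Db(\Tot(U)) = \langle \cA_1, \ldots, \cA_m \rangle
\quad \longleftrightarrow \quad
\Db(\Tot(Q^\vee)) = \langle \cA_1^\natural, \ldots, \cA_m^\natural \rangle
\]
between the semiorthogonal decompositions of the two total spaces. Applied twice, it is the twist by $\det Q$. If $\cA_i$ is generated by the pushforward of a subcategory $\cC \subset \Db(S)$, then $\cA_i^\natural$ is generated by the pullback of $\cC \otimes \det Q$.
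\end{thmA}

The bijection is given by an explicit Fourier transform, defined in Section \ref{sec:total}. It pairs the blow-up formula with Orlov's formula for the Cayley trick \cite{Orl06}. For $U = \OO(-1)$ it pairs categorical resolutions of the cone over $S$ with homological projective duals of $S$ \cite{Kuz07}. Both of these are usually built from a Lefschetz decomposition of $\Db(S)$. The theorem shows that the two decompositions determine each other directly. Since $X$ does not depend on the choice of $V$, we also get an extension theorem.

\begin{thmB}
Let $\cE$ be a vector bundle on $S$, and let $W \subset H^0(S, \cE)$ be a subspace which generates $\cE$. Every semiorthogonal decomposition of the universal zero locus over $\A(W)$ extends uniquely to the universal zero locus over $\A(H^0(S, \cE))$.
\end{thmB}

A component may be easy to detect on only one of the two sides. The simplest instance is the following criterion, which also applies to subvarieties of projective varieties.

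\begin{thmC}
Let $N$ be a vector bundle on $S$ with $N^\vee$ globally generated, and let $Z$ be the zero locus of a general section of $N^\vee$. Then $\OO_S$ is exceptional on $\Tot(N)$ if and only if $\RG(Z, \OO_Z) = \kk$. In that case $\OO_S$ is exceptional on every smooth projective variety containing $S$ with normal bundle $N$.
\end{thmC}

This bears on the conjecture that a smooth projective variety whose canonical class is not nef has a nontrivial semiorthogonal decomposition \cite[Conj.~1.1]{KO}. Wu and Zhang \cite{WZ} proved it in dimensions three and four. Corollary \ref{mori} verifies it for a class of varieties in every dimension. We do not prove the conjecture in general, even for total spaces.

The main tool is linear Koszul duality, due to Bernstein, Gelfand and Gelfand \cite{BGG} and, over a base, to Mirkovi\'c and Riche \cite{MR10}. Mirkovi\'c and Riche also proved that it respects convolution of equivariant kernels \cite{MR15}, which is the closest antecedent of Theorem \ref{main} known to us. Particular decompositions have been constructed through Koszul duality and matrix factorizations in \cite{BDFIK} and \cite{Tod19}. Our treatment of equivariance adapts the rigidity theorem of Kawatani and Okawa \cite{KO} and Elagin's descent \cite{Ela}. The restriction to a fiber follows Kuznetsov's base change \cite{Kuz11}.

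Section \ref{sec:prelim} fixes the notation and recalls Koszul duality. Section \ref{sec:total} shows that every decomposition of a total space is graded, and then proves Theorem \ref{main} and Corollary \ref{lefschetz}. Section \ref{sec:global} treats subvarieties of projective varieties.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}
The field $\kk$ is algebraically closed of characteristic zero. Functors between derived categories are derived, and $\Hom^\bullet$ is the sum of the morphism spaces of all degrees. A subcategory is \emph{thick} if it is strictly full, triangulated, and closed under direct summands. The thick subcategory generated by a set of objects is denoted by angle brackets.

We put $\Tot(U) = \Spec_S S^\bullet U^\vee$ and $\A(V) = \Spec S^\bullet V^\vee$. Throughout, $S$ is a smooth connected projective variety with an exact sequence of vector bundles
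\[
0 \to U \to V \otimes \OO_S \to Q \to 0 .
\]
For $X = \Tot(U)$ we write $\pi\colon X \to S$ for the projection, $j\colon S \to X$ for the zero section, and $p\colon X \to \A(V)$ for the natural map. The map $p$ is projective, since $X$ is closed in $S \times \A(V)$. The corresponding maps for $X^\natural = \Tot(Q^\vee)$ are $\pi^\natural$, $j^\natural$, $p^\natural$. Pullbacks of line bundles from $S$ are often left implicit.

\subsection{Semiorthogonal decompositions}
A sequence of thick subcategories $\cA_1, \ldots, \cA_m$ of a triangulated category $T$ is \emph{semiorthogonal} if $\Hom^\bullet(\cA_l, \cA_i) = 0$ for $l > i$. It is a \emph{semiorthogonal decomposition} if it also generates $T$ as a triangulated category. Each object then has a functorial filtration with $i$-th factor in $\cA_i$. We do not require the components to be admissible.

Two consequences of the definition will be used often. If two decompositions satisfy $\cA_i \subset \cA_i'$ for all $i$, they are equal. If an exact functor sends each $\cA_i$ into the component $\cB_i$ of a decomposition of its target, then it preserves the filtrations. If this functor kills no nonzero object, then $\cA_i$ is the preimage of $\cB_i$.

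\begin{lemma}
\label{formal}
Let $T$ be a triangulated category.
\begin{enumerate}
\item If $T$ is idempotent complete, then the triangulated subcategory generated by a semiorthogonal sequence of thick subcategories is thick.
\item Suppose that $T$ has all direct sums and is generated by semiorthogonal sets of compact objects $\mathcal{S}_1, \ldots, \mathcal{S}_m$. Then the localizing subcategories $\widehat{\mathcal{S}}_i$ generated by these sets form a semiorthogonal decomposition of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), induction reduces us to two subcategories. Let $A_2 \to F \to A_1$ be the filtration triangle. By semiorthogonality an idempotent of $F$ extends uniquely to an idempotent of the triangle. Its image is a direct summand of an exact triangle, hence exact.

For (2), the right orthogonal of a compact object and the left orthogonal of any object are localizing. So the $\widehat{\mathcal{S}}_i$ are semiorthogonal. The triangulated subcategory they generate is closed under direct sums, because filtrations can be summed. It contains the generators, so it equals $T$.
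\end{proof}

\subsection{Graded categories and Koszul duality}
\label{gradings}
Graded complexes carry a bidegree $(c, w)$, where $c$ is the cohomological degree and $w$ is the \emph{weight}. The \emph{twists} $F\{n\}$ of an object $F$ are obtained by shifting the weight.

Put $R = S^\bullet U^\vee$, with $U^\vee$ in bidegree $(0,1)$. Let $\Dgrqc(X)$ be the unbounded derived category of graded quasicoherent $R$-modules. These are the sheaves on $X$ which are equivariant for the scaling action of $\Gm$. The compact objects form the bounded coherent subcategory $\Dgr(X)$. As $\pi$ is affine and $X$ is smooth, the objects $\pi^*E\{n\}$ with $E \in \Db(S)$ generate $\Dgr(X)$ as a thick subcategory. Likewise the objects $\pi^*E$ generate $\Db(X)$. A decomposition of $\Dgr(X)$ is called \emph{graded} if its components are closed under twists.

We use the same notation for $X^\natural$, giving $Q$ weight $-1$. It is convenient to regrade complexes on $X^\natural$ by moving bidegree $(c, w)$ to $(c - 2w, w)$. This identifies them with graded dg modules over $R^\natural = S^\bullet Q$, where $Q$ has bidegree $(2,-1)$. Regrading changes a twist only by a shift, so it does not affect the notion of a graded decomposition.

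Let $x \in H^0(U^\vee) \otimes V$ and $\xi \in H^0(Q \otimes Q^\vee) \subset H^0(Q) \otimes V^\vee$ be the tautological elements. Place $V^\vee$ and its subbundle $Q^\vee$ in bidegree $(-1,1)$. The contraction $\iota_x$ and the product $\xi \wedge$ then have bidegree $(1,0)$. They anticommute, because $Q^\vee$ annihilates $U$.

Let $\Lambda = \Lambda^\bullet Q^\vee$, with zero differential. Denote by $\Dgr(\Lambda)$ the derived category of graded quasicoherent dg $\Lambda$-modules whose total cohomology is coherent over $\OO_S$. A $\Lambda$-module is \emph{trivial} if $Q^\vee$ acts by zero. Unadorned tensor products of sheaves are taken over $\OO_S$.

\begin{proposition}[\cite{BGG, MR10}]
\label{koszul}
The functor $\kappa(G) = (G \otimes \Lambda, \, d_G + \xi \wedge)$ is an equivalence $\Dgr(X^\natural) \to \Dgr(\Lambda)$. For $E \in \Db(S)$ it sends $\pi^{\natural *}E$ to the trivial module $E \otimes \det Q^\vee$, up to shift and twist.
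\end{proposition}

\begin{proof}
We recall the argument, since \cite{MR10} states a contravariant version. Work with modules whose weights are bounded above. Truncation by weight shows that their derived categories are full subcategories of the unbounded ones.

Up to shift and twist $\Lambda \cong \Lambda^\vee \otimes \det Q^\vee$. Hence $\kappa$ has a left adjoint, which up to shift and twist is $N \mapsto (R^\natural \otimes N \otimes \det Q, \, d_N + \xi)$. In a fixed weight, both functors involve only finitely many weights of the argument. So they preserve quasi-isomorphisms, and it suffices to check the unit and the counit on modules concentrated in one weight. There they are quasi-isomorphisms, because the Koszul complex $(R^\natural \otimes \Lambda, \, \xi \wedge)$ has the single cohomology sheaf $\det Q^\vee$.

The same fact gives the formula for $\kappa(\pi^{\natural *}E)$. Finally, the twists of pullbacks generate $\Dgr(X^\natural)$, and the weight filtration shows that the trivial modules generate $\Dgr(\Lambda)$.
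\end{proof}

\section{The two total spaces}
\label{sec:total}

To see what to expect, take $S = \PP^1$ and $U = \OO(-1)$ with $\dim V = 2$. Then $Q = \OO(1)$, and both $X$ and $X^\natural$ are the blow-up of a plane at the origin. The blow-up formula can be written in two ways:
\[
\Db(X) = \langle \, j_*\OO(-1), \, \pi^*\OO \, \rangle,
\qquad
\Db(X^\natural) = \langle \, \pi^{\natural *}\OO, \, j^\natural_*\OO \, \rangle .
\]
Our duality sends the first decomposition to the second. It replaces the category of a point by the category of a plane, so it cannot be induced by an equivalence between the components.

We will compare $X^\natural$ with the derived fiber of $p$ over the origin. Koszul duality does this for graded categories, so the first task is to show that gradings come for free.

\begin{lemma}
\label{rigid}
Let $\Db(X) = \langle \cA, \cB \rangle$ be a semiorthogonal decomposition. Then $\Hom^\bullet(g^*\cB, h^*\cA) = 0$ for all $g, h \in \Gm(\kk)$.
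\end{lemma}

\begin{proof}
The projections $A$ and $B$ of a classical generator of $\Db(X)$ generate $\cA$ and $\cB$. Fix a closed point $v \in \A(V)$, and let $X_v$ be the base change of $X$ to the local ring at $v$. Morphism spaces localize at $v$, and a generator of $\Db(X)$ restricts to a generator of $\Db(X_v)$. So by Lemma \ref{formal} every decomposition of $\Db(X)$ induces one of $\Db(X_v)$, whose components we mark with the subscript $v$. Put
\[
\Omega = \{ \, (g,h) \mid \Hom^\bullet(g^*B, h^*A)_v = 0 \, \}
= \{ \, (g,h) \mid (g^*\cB)_v \subset (h^*\cB)_v \, \} .
\]
The second description shows that $\Omega$ is a reflexive and transitive relation on $\Gm(\kk)$.

Since $p$ is proper, the $\kk[\A(V)]$-modules $\Hom^\bullet(g^*B, h^*A)$ are the cohomology of the derived restrictions of a single bounded coherent complex on $\Gm \times \Gm \times \A(V)$. By Nakayama's lemma $(g,h) \in \Omega$ exactly when $(g,h,v)$ is outside its support. Thus $\Omega$ is open.

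Given $g$ and $g'$, the sets $\{h \mid (g,h) \in \Omega\}$ and $\{h \mid (h,g') \in \Omega\}$ are nonempty open subsets of $\Gm$. They meet, so $(g,g') \in \Omega$. This holds for every $v$, which proves the lemma.
\end{proof}

\begin{proposition}
\label{graded}
For a semiorthogonal decomposition $\Db(X) = \langle \cA_1, \ldots, \cA_m \rangle$, let $\cA_i^{\gr} \subset \Dgr(X)$ consist of the objects which lie in $\cA_i$ after forgetting the weights. This is a bijection from decompositions of $\Db(X)$ to graded decompositions of $\Dgr(X)$. The category $\cA_i$ is generated by the image of $\cA_i^{\gr}$.
\end{proposition}

\begin{proof}
Let $q^*\colon \Dgrqc(X) \to \Dqc(X)$ be the forgetful functor and $q_*$ its right adjoint. Let $a, b\colon \Gm \times X \to X$ be the action and the projection. Then
\[
q_*q^*F \cong \bigoplus\nolimits_n F\{n\}, \qquad q^*q_*F \cong b_*a^*F .
\]
Start with a graded decomposition. By the first formula and compactness, the thick subcategories generated by the images of its components are semiorthogonal. By Lemma \ref{formal} they form a decomposition of $\Db(X)$.

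Conversely, start with the $\cA_i$. As $b$ is affine and $b_*b^*F = F \otimes \kk[\Gm]$, the subcategories $\langle b^*\cA_i \rangle$ form a decomposition of $\Db(\Gm \times X)$. Let $A_i \in \cA_i$ and $A_l \in \cA_l$ with $l > i$. The spaces $\Hom^\bullet(a^*A_l, b^*A_i)$ and $\Hom^\bullet(b^*A_l, a^*A_i)$ are the cohomology of bounded coherent complexes on $\Gm \times \A(V)$. By Lemma \ref{rigid} these complexes restrict to zero on every $\{g\} \times \A(V)$, so they vanish. Hence $a^*\cA_i \subset \langle b^*\cA_i \rangle$, and therefore $q^*q_*\cA_i \subset \widehat{\cA}_i$.

The preimages of the $\widehat{\cA}_i$ in $\Dgrqc(X)$ are semiorthogonal, because every $F$ is a direct summand of $q_*q^*F$. Let $F \in \Dgr(X)$. Applying $q_*$ to the filtration of $q^*F$ gives a filtration of $q_*q^*F$ with factors in these preimages. By Lemma \ref{formal} the summand $F$ has such a filtration too. Its image under $q^*$ is the filtration of $q^*F$, so its factors are bounded and coherent. Thus the $\cA_i^{\gr}$ form a graded decomposition.

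Composing the two constructions in either order gives a decomposition whose components all contain, or are all contained in, the original ones. So they are mutually inverse.
\end{proof}

\begin{definition}
\label{fourier}
For a graded dg $R^\natural$-module $G$ and a complex of graded $R$-modules $F$, put
\[
\Phi(G) = G \otimes R \otimes \Lambda^\bullet V^\vee,
\qquad
\Phi^\natural(F) = F \otimes R^\natural \otimes \Lambda^\bullet V^\vee,
\]
both with the differential $d + \iota_x + \xi \wedge$. We regard $\Phi(G)$ as a module over $R$ and $\Phi^\natural(F)$ as a module over $R^\natural$, and call $\Phi$ and $\Phi^\natural$ the \emph{Fourier transforms}.
\end{definition}

The definition is symmetric. The isomorphism $\Lambda^\bullet V^\vee \cong \Lambda^\bullet V \otimes \det V^\vee$ exchanges contractions and exterior products. So, after regrading and up to shift and twist, $\Phi^\natural$ is the functor $\Phi$ for the dual sequence $0 \to Q^\vee \to V^\vee \otimes \OO_S \to U^\vee \to 0$.

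Let $\cK = (R \otimes \Lambda^\bullet V^\vee, \iota_x)$. This is the dg algebra of functions on the derived fiber of $p$ over the origin. Define $\Dgr(\cK)$ as for $\Lambda$, inside the derived category $\Dgrqc(\cK)$ of all graded quasicoherent dg modules. Let $i^*$ and $i_*$ be extension and restriction of scalars along $R \to \cK$. The object
\[
K(F) := i_*i^*F = (F \otimes \Lambda^\bullet V^\vee, \, d + \iota_x)
\]
is an iterated cone of twists of $F$. The bundle $U^\vee$ acts by zero on the cohomology of any $\cK$-module $N$. Therefore $N$ lies in $\Dgr(\cK)$ if and only if $i_*N$ lies in $\Dgr(X)$.

\begin{lemma}
\label{factor}
The functor $\Phi$ is the composition of an equivalence $\Dgr(X^\natural) \to \Dgr(\cK)$ with $i_*\colon \Dgr(\cK) \to \Dgr(X)$. As complexes of graded $\OO_S$-modules, $\Phi(G)$ and $\kappa(G)$ are quasi-isomorphic.
\end{lemma}

\begin{proof}
Locally on $S$ choose a splitting $V^\vee \otimes \OO = Q^\vee \oplus U^\vee$. Then $\cK$ is the tensor product of $\Lambda$ with the Koszul resolution $R \otimes \Lambda^\bullet U^\vee$ of $\OO_S$. So the inclusion $\Lambda \to \cK$ is a quasi-isomorphism of dg algebras. The functor $- \otimes_\Lambda \cK$ is exact, preserves cohomology, and is an equivalence of derived categories. By definition $\Phi(G) = i_*(\kappa(G) \otimes_\Lambda \cK)$. Now use Proposition \ref{koszul}.
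\end{proof}

The next lemma plays the role of the Fourier inversion formula.

\begin{lemma}
\label{inversion}
For $F \in \Dgr(X)$ we have $\Phi(\Phi^\natural(F)) \cong K(F) \otimes \det Q^\vee$, up to shift and twist.
\end{lemma}

\begin{proof}
Represent $F$ by a bounded complex of equivariant vector bundles. By definition
\[
\Phi(\Phi^\natural(F)) = F \otimes R^\natural \otimes R \otimes \Lambda^\bullet(V^\vee \oplus V^\vee),
\]
with differential $d + \iota_{(x,y)} + (\xi,\xi) \wedge$. Here $x$ is the tautological element acting on $F$, and $y$ is the one acting on $R$. The module structure is given by $y$.

Write $V^\vee \oplus V^\vee$ as the direct sum of $V^\vee \oplus 0$ and the diagonal. The functional $(x,y)$ restricts to $x$ on the first summand and to $z = x + y$ on the diagonal. The element $(\xi,\xi)$ lies in the diagonal. Use $z$ in place of $y$ as the free variable in $F \otimes R$. The complex becomes the tensor product
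\[
(F \otimes \Lambda^\bullet V^\vee, \, d + \iota_x) \otimes (R^\natural \otimes R \otimes \Lambda^\bullet V^\vee, \, \iota_z + \xi \wedge)
= K(F) \otimes \Phi(\OO_{X^\natural}),
\]
with the module structure given by $z - x$.

By Proposition \ref{koszul} and Lemma \ref{factor}, the cohomology of $\Phi(\OO_{X^\natural})$ is $\det Q^\vee$ in a single bidegree. So, up to shift and twist, this complex is isomorphic in $\Dgrqc(X)$ to $\det Q^\vee$ with $z$ acting by zero. Since $K(F)$ is a bounded complex of flat $\OO_S$-modules, we may make this replacement in the tensor product. We obtain $K(F) \otimes \det Q^\vee$ with the module structure given by $-x$. Multiplication by $(-1)^w$ in weight $w$ removes the sign.
\end{proof}

We can now prove the duality. For a component $\cA$ of a semiorthogonal decomposition of $\Db(X)$, define
\[
\cA^\natural = \big\langle \, G \in \Dgr(X^\natural) \ \big| \ \Phi(G) \in \cA^{\gr} \, \big\rangle \ \subset \ \Db(X^\natural),
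\]
where the thick subcategory is generated after forgetting the weights.

\begin{theorem}
\label{main}
Let $S$ be a smooth projective variety, and let $0 \to U \to V \otimes \OO_S \to Q \to 0$ be an exact sequence of vector bundles. The assignment
\[
\langle \cA_1, \ldots, \cA_m \rangle \mapsto \langle \cA_1^\natural, \ldots, \cA_m^\natural \rangle
\]
is a bijection from the semiorthogonal decompositions of $\Db(\Tot(U))$ to those of $\Db(\Tot(Q^\vee))$. It has the following properties.
\begin{enumerate}
\item $(\cA_i^\natural)^\natural = \cA_i \otimes \det Q$. In particular, $\cA_i^\natural = 0$ if and only if $\cA_i = 0$.
\item If $\cA_i = \langle j_*\cC \rangle$ for a thick subcategory $\cC \subset \Db(S)$, then $\cA_i^\natural = \langle \pi^{\natural *}(\cC \otimes \det Q) \rangle$.
\item If $\cA_i = \langle \pi^*\cC \rangle$ for an admissible subcategory $\cC \subset \Db(S)$ on which $j^\natural_*$ is fully faithful, then $\cA_i^\natural = j^\natural_*\cC$.
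\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{graded} we may pass freely between graded and ungraded decompositions, both on $X$ and on $X^\natural$.

\begin{step}[restriction to the central fiber]
Let $A_i \in \cA_i^{\gr}$ and $A_l \in \cA_l^{\gr}$ with $l > i$. Since $K(A_i) \in \cA_i^{\gr}$, we have
\[
\Hom^\bullet(i^*A_l, i^*A_i) = \Hom^\bullet(A_l, K(A_i)) = 0 .
\]
The functor $i_*$ commutes with direct sums and kills no nonzero object. So the objects of the sets $i^*\cA_i^{\gr}$ are compact and together generate $\Dgrqc(\cK)$. By Lemma \ref{formal} the localizing subcategories generated by these sets form a semiorthogonal decomposition of $\Dgrqc(\cK)$.

The functor $i_*$ sends its components into the components $\widehat{\cA_i^{\gr}}$ of $\Dgrqc(X)$, so it preserves filtrations. If $N \in \Dgr(\cK)$, then $i_*N$ and all its factors are bounded and coherent. Hence the factors of $N$ lie in $\Dgr(\cK)$. Thus the subcategories
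\[
\{ \, N \in \Dgr(\cK) \mid i_*N \in \cA_i^{\gr} \, \}
\]
form a semiorthogonal decomposition of $\Dgr(\cK)$.
\end{step}

\begin{step}[the dual decomposition]
By Lemma \ref{factor} and Step 1, the subcategories $\Phi^{-1}(\cA_i^{\gr})$ form a graded decomposition of $\Dgr(X^\natural)$. By Proposition \ref{graded} the $\cA_i^\natural$ form a decomposition of $\Db(X^\natural)$, and
\[
(\cA_i^\natural)^{\gr} = \Phi^{-1}(\cA_i^{\gr}) .
\]
\end{step}

\begin{step}[bijectivity]
Let $F \in \cA_i^{\gr} \otimes \det Q$. By Lemma \ref{inversion} we have $\Phi(\Phi^\natural(F)) \in \cA_i^{\gr}$. So $\Phi^\natural(F) \in (\cA_i^\natural)^{\gr}$, and $F$ lies in $(\cA_i^\natural)^\natural$. This shows that $\cA_i \otimes \det Q \subset (\cA_i^\natural)^\natural$ for all $i$. Both sequences are semiorthogonal decompositions, so they are equal. This proves (1).

By symmetry, the composition in the other order is the twist by $\det U^\vee \cong \det Q$. Both compositions are bijections, so the assignment is a bijection.
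\end{step}

\begin{step}[pushforwards and pullbacks]
Suppose that $\cA_i = \langle j_*\cC \rangle$. An object $F \in \Dgr(X)$ lies in $\cA_i^{\gr}$ if and only if its weight components lie in $\cC$ and almost all of them vanish. Indeed, the condition is necessary because $\pi_*\langle j_*\cC \rangle \subset \cC$, and the weight filtration shows that it is sufficient.

By Lemma \ref{factor}, an object $G$ therefore lies in $(\cA_i^\natural)^{\gr}$ exactly when the weight components of $\kappa(G)$ lie in $\cC$. By the weight filtration again, this says that $\kappa(G)$ belongs to the subcategory generated by the twists of the trivial modules $E \in \cC$. Proposition \ref{koszul} now gives (2).

In the situation of (3), the functor $j^\natural_*$ has both adjoints. So $j^\natural_*\cC$ is admissible, and it is a component of a decomposition of $\Db(X^\natural)$. By (2), applied on $X^\natural$, its dual is $\cA_i \otimes \det Q$. The duality commutes with twists by line bundles from $S$, because $\Phi$ does. Then (1) gives $\cA_i^\natural \otimes \det Q = j^\natural_*\cC \otimes \det Q$, which is (3). \qedhere
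\end{step}
\end{proof}

\begin{example}
Let $S = \Gr(k, V)$ with $\dim V = n$, and let $U$ be tautological. The decomposition of \cite[Th.~3.5]{Pir} has $\binom{n-1}{k}$ components generated by exceptional objects $j_*L_\lambda U$. They are followed by $\binom{n-1}{k-1}$ copies of $\Db(\A(V))$ generated by bundles $\pi^*L_{\mu^T}Q$. Step 4 of its proof shows that $\Hom^\bullet(L_{\mu^T}Q \otimes \Lambda^a Q, L_{\mu^T}Q) = 0$ for $a > 0$, so property (3) applies. The dual decomposition is
\[
\Db(\Tot(Q^\vee)) = \big\langle \, \{ \pi^{\natural *}(L_\lambda U \otimes \det Q) \}_\lambda, \ \{ j^\natural_* L_{\mu^T}Q \}_\mu \, \big\rangle .
\]
For $k = 1$ the original decomposition is the blow-up formula for a point of $\A^n$. The dual one consists of $n-1$ copies of $\Db(\A^n)$ and one exceptional object. It is the local model of the formula in \cite{Orl06}.
\end{example}

\begin{example}
Let $S \subset \PP(V)$ and $U = \OO(-1)$, so that $\det Q = \OO(1)$. Let
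\[
\Db(S) = \langle \cC_0, \cC_1(1), \ldots, \cC_{m-1}(m-1) \rangle, \qquad \cC_0 \supset \cdots \supset \cC_{m-1},
\]
be a Lefschetz decomposition. We have $j^*j_*E \cong E \oplus E(1)[1]$. So the subcategories $j_*\cC_i(i-1)$ with $i \geq 1$ are admissible and semiorthogonal. Let $\cD$ be their right orthogonal. Complements of this kind are the categorical resolutions of the cone constructed in \cite{Kuz08}. By property (2) the dual decomposition is
\[
\Db(X^\natural) = \big\langle \, \cD^\natural, \, \langle \pi^{\natural *}\cC_1(1) \rangle, \ldots, \langle \pi^{\natural *}\cC_{m-1}(m-1) \rangle \, \big\rangle .
\]
The quotient $(X^\natural \setminus S)/\Gm$ is the universal hyperplane section of $S$. The graded form of this decomposition restricts there to the decomposition which defines homological projective duality \cite{Kuz07}. In particular, the restriction of $(\cD^\natural)^{\gr}$ generates the homological projective dual category.
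\end{example}

\begin{remark}
The fibers over the origin cannot be left out of Theorem \ref{main}. In the last example $\PP(U) = S$ is embedded in $\PP(V)$, so it has no nontrivial $\PP(V)$-linear decomposition. The universal hyperplane section $\PP(Q^\vee)$ often has nontrivial $\PP(V^\vee)$-linear decompositions.
\end{remark}

For a vector bundle $\cE$ on $S$ and a subspace $W \subset H^0(S, \cE)$ generating it, let
\[
\cZ_W = \{ \, (s, \sigma) \in S \times \A(W) \mid \sigma(s) = 0 \, \}
\]
be the universal zero locus.

\begin{corollary}
\label{lefschetz}
Let $W \subset W' \subset H^0(S, \cE)$ be subspaces generating $\cE$, and let $e\colon \cZ_W \to \cZ_{W'}$ be the inclusion. Taking the preimages of the components under $e_*$ is a bijection from the semiorthogonal decompositions of $\Db(\cZ_{W'})$ to those of $\Db(\cZ_W)$.
\end{corollary}

\begin{proof}
The varieties $\cZ_W$ and $\cZ_{W'}$ are the duals of the same $X = \Tot(\cE^\vee)$, for $V = W^\vee$ and $V = W'^\vee$. So Theorem \ref{main} puts both sets in bijection with the decompositions $\langle \cA_1, \ldots, \cA_m \rangle$ of $\Db(X)$. It remains to identify the composite bijection.

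Write $W' = W \oplus W''$, and let $G \in \Dgr(\cZ_W)$. On $e_*G$ the $W''$-component of $\xi$ acts by zero. Hence $\Phi_{W'}(e_*G)$ is the tensor product of $\Phi_W(G)$ with the Koszul complex of the functions in $W''$. It is an iterated cone of twists of $\Phi_W(G)$. So $e_*$ sends the dual of $\cA_i$ on $\cZ_W$ into the dual of $\cA_i$ on $\cZ_{W'}$. As $e_*$ kills no nonzero object, the first is the preimage of the second.
\end{proof}

For instance, every decomposition of the family of diagonal hypersurfaces $\sum a_i x_i^d = 0$ in $\PP^n \times \A^{n+1}$ extends uniquely to the family of all hypersurfaces of degree $d$.

\section{Global situation}
\label{sec:global}

Now let $S$ be a smooth connected subvariety of codimension $r > 0$ in a smooth projective variety $M$. Let $N$ be the normal bundle, and assume that $N^\vee$ is globally generated. This holds, for example, when $S$ is a scheme-theoretic fiber of a morphism from $M$. Put $U = N$ and $V^\vee = H^0(S, N^\vee)$. The general fiber $Z$ of $p^\natural$ is the zero locus of a general section of $N^\vee$. It is either empty or smooth of codimension $r$ in $S$.

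By Theorem \ref{main}, a component generated by a line bundle on the zero section of $X$ is dual to one generated by a line bundle on all of $X^\natural$. Vanishing theorems apply to the latter. The link is the following formula, valid for any line bundle $L$ on $S$:
\[
\label{fiber}
\tag{$\star$}
(p^\natural_* \pi^{\natural *} L)|_0 \ \cong \ \bigoplus\nolimits_a \RG(S, L \otimes \Lambda^a N)[a] .
\]
Indeed, $X^\natural$ is cut out in $S \times \A(V^\vee)$ by a regular section of $N^\vee$, and the Koszul differentials vanish over the origin. The same groups appear in the local-to-global spectral sequence
\[
\label{ss}
\tag{$\star\star$}
H^b(S, L \otimes \Lambda^a N) \ \Longrightarrow \ \operatorname{Ext}^{a+b}_M(\OO_S, L) .
\]

\begin{theorem}
\label{criterion}
Let $N$ be a vector bundle on a smooth connected projective variety $S$, with $N^\vee$ globally generated. Let $Z$ be the zero locus of a general section of $N^\vee$. The following are equivalent:
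\begin{enumerate}
\item $\Hom^\bullet(j_*\OO_S, j_*\OO_S) = \kk$ on $\Tot(N)$;
\item $\RG(S, \OO_S) = \kk$, and $\RG(S, \Lambda^a N) = 0$ for all $a > 0$;
\item $\RG(Z, \OO_Z) = \kk$.
\end{enumerate}
If they hold, then $\OO_S$ is exceptional on every smooth projective variety $M$ containing $S$ with normal bundle $N$.
\end{theorem}

\begin{proof}
We have $j^*j_*\OO_S \cong \bigoplus_a \Lambda^a N^\vee[a]$, so (1) and (2) are equivalent. The Koszul resolution of $\OO_Z$ on $S$ shows that (2) implies (3).

Assume (3). We use a theorem of Koll\'ar \cite[Th.~7.1]{Kol}. It says that if $f$ is a surjective morphism of smooth projective varieties whose general fiber $Z$ has $\RG(Z, \OO_Z) = \kk$, then the derived pushforward of the structure sheaf is the structure sheaf. Apply it to the compactification $\PP(Q^\vee \oplus \OO) \to \PP(V^\vee \oplus \kk)$ of $p^\natural$, where $\PP$ parametrizes lines. We get $p^\natural_*\OO = \OO$. By \eqref{fiber} the sum of all the spaces $H^b(S, \Lambda^a N)$ is one-dimensional. It contains $H^0(S, \OO_S)$, so (2) holds.

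The last assertion follows from (2) and \eqref{ss}.
\end{proof}

When the canonical class is negative, only connectedness has to be checked.

\begin{corollary}
\label{mori}
Let $S \subset M$ be as above. Suppose that $\omega_M^{-1}|_S \cong H^{\ell}$ for an ample line bundle $H$ on $S$ and some $\ell \geq 1$, and that $Z$ is connected of positive dimension. Then the sheaves
\[
\OO_S, \ H, \ \ldots, \ H^{\ell - 1}
\]
form an exceptional collection in $\Db(M)$. In particular, $\Db(M)$ has a nontrivial semiorthogonal decomposition. The assumption on $Z$ holds in each of the following cases:
\begin{enumerate}
\item the class $c_r(N)^2$ is numerically nonzero;
\item $N^\vee$ is ample and $r < \dim S$.
\end{enumerate}
\end{corollary}

\begin{proof}
The canonical bundle of $X^\natural$ is the pullback of $\omega_S \otimes \det Q \cong \omega_M|_S \cong H^{-\ell}$, and the pullback of $H$ is ample relative to $p^\natural$. By the relative Kodaira vanishing theorem \cite[Th.~1-2-3]{KMM}, the complex $p^\natural_*\pi^{\natural *}H^{-c}$ is a sheaf for $0 \leq c < \ell$.

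For $c = 0$ this sheaf is $\OO$, since $p^\natural$ is surjective with connected general fiber. For $c > 0$ it is torsion-free, and it vanishes generically because $\dim Z > 0$. So it is zero. Now \eqref{fiber} and \eqref{ss} show that the collection is exceptional. It generates an admissible subcategory supported on $S \neq M$, which is therefore nonzero and proper.

In case (1), $Z$ is nonempty and $\dim Z \geq r > 0$. Since $X^\natural$ is irreducible, monodromy permutes the components of $Z$ transitively, so they have the same numerical class. If there were two of them, they would be disjoint and this class would have square zero. Then $c_r(N)^2 = [Z]^2$ would be numerically zero, a contradiction. Case (2) follows from the theorem of Fulton and Lazarsfeld \cite{FL}: the zero locus of a section of an ample bundle of rank less than $\dim S$ is nonempty and connected.
\end{proof}

\begin{remark}
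Corollary \ref{mori} does not assume that $S$ is an isolated fiber of a contraction, or that the target of a contraction is smooth. It does not, however, reach every total space with negative canonical class. Take the sum of $b$ copies of the tautological bundle on $\Gr(k,n)$, with $n - k < b < n$. Here $Z$ is empty, although the Quot formula provides a nontrivial decomposition. Theorem \ref{main} still applies to such total spaces, but it does not by itself decide whether a nontrivial decomposition exists.
\end{remark}

\end{document}
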